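\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{One Site at a Time: Exact Relations between Spectral Statistics
and Wavefunction Entropy in the Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact expression for the parametric spectral form factor of
the Anderson model, based on the logarithm of the local return amplitude.
It holds for Gaussian disorder of any strength, in any dimension and on
all time scales. It shows that the logarithmic time integral of the form
factor and the mean eigenfunction entropy add up to the logarithm of the
volume, with a bounded error. At a mobility edge, where the form factor
has a plateau $\chi$, this gives the relation $\chi+D_1/d=1$ conjectured
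by Bogomolny and Giraud.
\end{abstract}
\maketitle

Energy levels in a disordered system repel when their wavefunctions
overlap. In a metal the overlap is large and the spectrum is rigid, while
in an insulator it is small and the levels are uncorrelated. At the
mobility edge, wavefunctions are multifractal and level statistics are of
an intermediate kind \cite{EM}. It is natural to look for one relation
between levels and wavefunctions that covers all three cases.

Chalker, Lerner and Smith \cite{CLS} approached this question by letting
the potential perform a random walk, and decoupling the motion of the
levels from the fluctuations of the wavefunctions. With $\hbar=1$, and
with the form factor normalized to unity for uncorrelated levels, they
found
\begin{equation}
K(t)\simeq\frac{t\,p(t)}{2\pi\rho M(t)},\quad
M(t)=1+\frac1{\pi\rho}\int_{0^+}^t\! p(t')\,dt' ,
\label{CLS}
\end{equation}
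where $p(t)$ is the quantum return probability and $\rho$ the mean density
of states. They also obtained a parametric version, which decays
exponentially with the length of the walk. Equation (\ref{CLS}) extends
the semiclassical result of Ref.~\cite{AIS}.

At a mobility edge in $d$ dimensions, $K(t)$ is expected to be constant
between microscopic times and the Heisenberg time. Its value there is the
level compressibility $\chi$. Equation (\ref{CLS}) gives
$\chi=(1-D_2/d)/2$ \cite{CKL}, where $D_q$ are the multifractal
dimensions, but this fails when multifractality is strong \cite{ME}.
Bogomolny and Giraud \cite{BG} conjectured instead that
\begin{equation}
\chi+D_1/d=1 .
\label{BG}
\end{equation}
The conjecture is supported by first-order expansions for critical random
matrices, and by numerical work that now includes Anderson models in
three to five dimensions \cite{Jir}. We know of no published derivation.

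In this paper we replace Eq.~(\ref{CLS}) by an identity that involves no
decoupling, and we deduce Eq.~(\ref{BG}) from it. The method is to split
the fluctuation of the density of states into one term for each site, in
such a way that each term is uncorrelated with the spectrum of the sample
from which that site has been removed.

We take $H=T+V$ on a cubic lattice of $N=L^d$ sites, with open or periodic
boundaries. The Hermitian matrix $T$ connects nearest neighbours, with
$|T_{xr}|\le1$, and may include a magnetic field. The potential is
$V_x=g_x+U_x$, with all variables independent. The $g_x$ are Gaussian with
zero mean and variance $\sigma^2>0$. The $U_x$ have any common bounded
distribution, and may vanish. We write $w$ for the density of $V_x$. The
random walk is the stationary Ornstein--Uhlenbeck process, so that
$H(\tau)$ has $g_x$ replaced by $e^{-\tau}g_x+(1-e^{-2\tau})^{1/2}g'_x$,
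where $g'$ is an independent copy of $g$. We fix an energy $E$.
Throughout, the positive constants $C$ and $c$, and the bounds implied by
$O(\cdot)$, depend only on $d$, $E$, $\sigma$ and $\max|U_x|$.

Let $G(z,\tau)=[H(\tau)-z]^{-1}$; an omitted $\tau$ is zero. The local and
total densities of states, with a broadening $0\le\gamma\le1$, are
\begin{equation}
\rho_x=\pi^{-1}\im G_{xx}(E+i\gamma),\qquad \nu=\sum_x\rho_x .
\end{equation}
For $\gamma=0$ this means $\rho_x=\sum_n|\psi_n(x)|^2\delta(E-E_n)$.
Besides the ensemble average $\av{\cdot}$, we use
\begin{equation}
\overline{O_x}=\frac1N\sum_x\av{O_x},\qquad
\wav{O_x}=\overline{\rho_xO_x}/\rho ,
\end{equation}
where $\rho=\overline{\rho_x}$. The second average selects a level at $E$,
and then a site with probability $|\psi_n(x)|^2$. The form factor and its
logarithmic integral are
\begin{align}
K(t,\tau)&=\frac1{\av\nu}\Bigl\langle(\nu-\av\nu)
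\sum_n\cos\bigl([E_n(\tau)-E]t\bigr)\Bigr\rangle ,\label{K}\\
\Lambda(y,\tau)&=\int_0^\infty K(t,\tau)\,e^{-yt}\,\frac{dt}t .
\end{align}
For $\gamma=0$, $K$ is the usual cosine transform of the two-level
correlation function. If correlations depend only on energy differences,
broadening simply multiplies it by $e^{-\gamma t}$.

Our central result is that, for all $N$, $\tau\ge0$ and $0<y\le1$,
\begin{equation}
\Lambda(y,\tau)=\frac1\rho\,
\overline{(\rho_x-b_x)\ln|G_{xx}(E+iy,\tau)|}\,.
\label{main}
\end{equation}
Here $b_x$ is a function of the initial potential, given in
Eq.~(\ref{b}) below. It does not depend on $y$ or $\tau$, and
$|b_x|\le C$. As a consequence,
\begin{equation}
\Lambda(y,\tau)=\wav{\ln|G_{xx}(E+iy,\tau)|}+O(1).
\label{quenched}
\end{equation}
We return to the dependence on $\tau$ after the derivation. For $\tau=0$,
two choices of broadening turn the right-hand side into an entropy. With
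$\gamma=y$ and $\hat\rho_x=\rho_x/\rho$,
\begin{equation}
\Lambda(y)=\overline{\hat\rho_x\ln\hat\rho_x}+O(1).
\label{LDOS}
\end{equation}
With $\gamma=0$ and $y=1/N$, which places the cutoff near the Heisenberg
time,
\begin{equation}
\int_0^\infty K(t)\,e^{-t/N}\frac{dt}t+S=\ln N+O(1),
\label{sum}
\end{equation}
where $S$ is the mean of $-\sum_x|\psi_n(x)|^2\ln|\psi_n(x)|^2$ over
eigenfunctions at energy $E$. These statements hold in the metal, in the
insulator and at the transition, without any scaling hypothesis.

Equation (\ref{LDOS}) explains both the success and the failure of
Eq.~(\ref{CLS}). The latter integrates to
$\int_0^tK\,dt'/t'\simeq\frac12\ln M(t)$. Under the homogeneity in energy
assumed in Ref.~\cite{CLS},
$\overline{\hat\rho_x^2}=1+(\pi\rho)^{-1}\int_{0^+}^\infty p\,e^{-2yt}dt$.
Apart from the shape of the cutoff, Eq.~(\ref{CLS}) therefore says that
$\Lambda\simeq\frac12\ln\overline{\hat\rho_x^2}$. This equals
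$\overline{\hat\rho_x\ln\hat\rho_x}$ when $\hat\rho_x$ is log-normal, as it
approximately is for weak multifractality. In general, Jensen's inequality
gives only $\Lambda\le\ln\overline{\hat\rho_x^2}+O(1)$, without the factor
$\frac12$.

The results have two limitations. Our constants are not uniform as
$\sigma\to0$, so a box distribution with an arbitrarily weak Gaussian
component is covered, but the pure box distribution is not. Also, in a
good metal the bounded error can exceed the weak-localization corrections,
and for those Eq.~(\ref{CLS}) remains the more informative formula.

We begin the derivation with the dependence on a single potential. Let
$H^{(x)}$ be the Hamiltonian with site $x$ removed, with resolvent
$G^{(x)}$ and eigenvalues $e_j$. Then
\begin{subequations}
\begin{align}
G_{xx}(z)&=\frac{\det(H^{(x)}-z)}{\det(H-z)}=\frac1{V_x-a_x(z)},
\label{schur}\\
a_x(z)-z&=\sum_{r,r'}T_{xr}G^{(x)}_{rr'}T_{r'x}
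=\sum_j\frac{c_j}{e_j-z},\label{a}
\end{align}
\end{subequations}
where $c_j\ge0$ and $a_x$ is independent of $V_x$. As a function of $V_x$,
$\rho_x$ is a normalized Lorentzian with centre $\re a_x$ and width
$\im a_x$. For $\gamma=0$ it is $\delta(V_x-a_x(E))$. Its average over
$V_x$ alone therefore obeys Wegner's bound \cite{Weg},
\begin{equation}
0\le\av{\rho_x}_x\le\max w .
\label{weg}
\end{equation}
We also use the following known estimate \cite{AM}: for independent
potentials with a bounded density, $\av{|G_{rr'}(z)|^{1/2}}\le C$,
uniformly in $z$, in the sites and in the sample. Applied to $H^{(x)}$, it
gives $\av{|a_x(E+iy)|^{1/2}}\le C$ for $0\le y\le1$. Hence
\begin{equation}
c\le\rho\le C,\qquad
\bigl\langle\bigl|\ln|G_{xx}(E+iy)|\bigr|\bigr\rangle\le C .
\label{apriori}
\end{equation}
The lower bound on $\rho$ holds because $|a_x|\le C$ with probability at
least $\frac12$, and $w$ is positive and continuous. In the last bound,
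large values of $|V_x-a_x|$ are controlled by the fractional moment, and
small values by $\max w$.

The essential further ingredient is that the mean free path is finite, in
the following strong sense. Average $\rho_r$ over the potentials within
lattice distance $R$ of $r$, and denote the result by $\av{\rho_r}_R$. For
\emph{any} two configurations $V,V'$ of the remaining potentials,
\begin{equation}
\bigl|\av{\rho_r}_R(V)-\av{\rho_r}_R(V')\bigr|\le Ce^{-cR}.
\label{mix}
\end{equation}
We first obtain our results from Eq.~(\ref{mix}), and then prove it.

For each $r$, list the sites $x_0=r,x_1,x_2,\dots$ in order of distance
from $r$. Let $\rho_r^{(j)}$ be the average of $\rho_r$ over the
potentials at the first $j$ of them, and put
$Z_{rx_j}=\rho_r^{(j)}-\rho_r^{(j+1)}$. Then
$\sum_xZ_{rx}=\rho_r-\av{\rho_r}$ and $\av{Z_{rx}}_x=0$. If $x$ is at
distance $R+1\ge1$ from $r$, both terms in $Z_{rx}$ are averages of
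$\av{\rho_r}_R$, so that $|Z_{rx}|\le Ce^{-cR}$. It follows, with
Eq.~(\ref{weg}), that
\begin{equation}
b_x\equiv\av{\rho_x}_x-\sum_{r\ne x}Z_{rx}
\label{b}
\end{equation}
is bounded by a constant. Since $\rho_x-b_x=\sum_rZ_{rx}$,
\begin{equation}
\nu-\av\nu=\sum_x(\rho_x-b_x),\qquad\av{\rho_x-b_x}_x=0 .
\label{split}
\end{equation}

Now subtract one from each cosine in Eq.~(\ref{K}), which leaves $K$
unchanged, and use
$\int_0^\infty(\cos\omega t-1)e^{-yt}dt/t=\ln y-\ln|\omega-iy|$. This gives
$\av\nu\Lambda=\av{(\nu-\av\nu)F}$, with $F=-\ln|\det(H(\tau)-E-iy)|$.
By Eq.~(\ref{schur}), for every $x$,
\begin{equation}
F=F^{(x)}+\ln|G_{xx}(E+iy,\tau)| ,
\end{equation}
where $F^{(x)}$ is built from $H^{(x)}(\tau)$. Different sites evolve
independently, so $F^{(x)}$ does not depend on $V_x$, and
$\av{(\rho_x-b_x)F^{(x)}}=0$ by Eq.~(\ref{split}). Summing over $x$ proves
Eq.~(\ref{main}). Equation (\ref{quenched}) follows from
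Eq.~(\ref{apriori}), since $H(\tau)$ has the same distribution as $H$.

To obtain Eq.~(\ref{LDOS}), take $\gamma=y$, $\tau=0$, and write
\begin{equation}
\ln|G_{xx}|=\ln(\pi\rho_x)+l_x=-\ln\im a_x-l_x ,
\label{l}
\end{equation}
where $l_x=\ln(|V_x-a_x|/\im a_x)\ge0$. The integral of $\rho_xl_x$ over
$V_x$ with unit weight is $\ln2$. Thus $\wav{l_x}\le C$, and
Eq.~(\ref{quenched}) becomes Eq.~(\ref{LDOS}).

To obtain Eq.~(\ref{sum}), take $\gamma=\tau=0$ and put
$\omega_j=e_j-E$. The weight $\rho_x$ sets $V_x=a_x(E)$. The eigenfunction
at $E$ then has
$|\psi(x)|^{-2}=a_x'(E)=1+\sum_jc_j/\omega_j^2$, while
\begin{equation}
\frac1{y|G_{xx}(E+iy)|}=
\Bigl|1+\sum_j\frac{c_j}{\omega_j(\omega_j-iy)}\Bigr| .
\end{equation}
The right-hand side is at most $a_x'(E)$. Taking the real part inside the
modulus shows that it is at least $1+\sum_jc_j/(\omega_j^2+y^2)$. Therefore
\begin{equation}
0\le\ln\frac{y|G_{xx}|}{|\psi(x)|^2}
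\le\sum_j\ln\Bigl(1+\frac{y^2}{\omega_j^2}\Bigr).
\end{equation}
The last sum is independent of $V_x$. By Eq.~(\ref{weg}), applied to
$H^{(x)}$, the mean density of the $e_j$ is everywhere at most $N\max w$,
so the sum has mean at most $2\pi yN\max w$. Using Eq.~(\ref{weg}) again
for the weight, we find $\wav{\ln|G_{xx}|}=-\ln y-S+O(yN)$. Setting
$y=1/N$ in Eq.~(\ref{quenched}) gives Eq.~(\ref{sum}).

It remains to prove Eq.~(\ref{mix}). For Cauchy disorder, averaging makes
every site absorbing \cite{Lloyd}, and such a bound is easy. For Gaussian
disorder, expansions with deformed contours require strong disorder
\cite{ET}. We shall instead represent the average in an augmented space
\cite{Moo}, choosing the representation so that every wave at energy $E$
is absorbed.

We take $\gamma>0$, since the case $\gamma=0$ follows by bounded
convergence of $\av{\rho_r}_r$. We place the origin at the site in
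question, and write $|r|$ for lattice distance and $B_k$ for the ball
$|r|\le k$. By Eq.~(\ref{weg}), and because further averaging cannot
increase the difference in Eq.~(\ref{mix}), it suffices to treat $R=2k+1$
with $k$ large. Our bounds will be uniform in the $U_r$ inside $B_R$,
which we hold fixed.

The first step concerns one site. Let $\varphi$ be the Gaussian density,
and let $m(a)=\int\varphi(v)\,dv/(v-a)$, continued from the upper
half-plane. Moving the contour to $\im v=-2$ shows that
$m=-1/a+O(|a|^{-3})$ for $\im a\ge-1$. Moreover, $\im m>0$ for
$\im a\ge0$. Hence $u(a)=a+1/m(a)$ is analytic in some half-plane
$\im a\ge-c$, where $u$ and $u'$ are bounded and tend to zero at infinity.
On the real axis, $\im u=-\pi\varphi/|m|^2<0$. Given $0<\epsilon\le1$, it
follows that for all sufficiently small $\theta>0$,
\begin{equation}
\im u(v-i\theta)<\epsilon\theta\quad\text{for all real }v .
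\label{u}
\end{equation}
Indeed, $|u'|<\epsilon$ for $v$ outside a bounded interval, and on that
interval $\im u(v)$ is bounded away from zero.

By Eq.~(\ref{u}) and the maximum principle,
\begin{equation}
m_\theta(a)=[u(a-i\theta)-i\epsilon\theta-a]^{-1}
\end{equation}
has positive imaginary part in the closed upper half-plane. It behaves as
$-1/a$ at infinity. It is therefore the Stieltjes transform of a
probability density $\varphi_\theta=\im m_\theta/\pi$, which tends to
$\varphi$ uniformly on $[-1,1]$ as $\theta\to0$. In
$L^2(\varphi_\theta)$, let $|1\rangle$ be the constant function,
$\Pi=|1\rangle\langle1|$ and $Q=1-\Pi$. Define the operator
\begin{equation}
W=v-i\theta(Q-\epsilon\Pi).
\label{W}
\end{equation}
It is a rank-one perturbation of $v-i\theta$, and for $\im a>\theta$,
\begin{equation}
\langle1|(W-a)^{-1}|1\rangle^{-1}
=\frac1{m_\theta(a+i\theta)}+i(1+\epsilon)\theta=\frac1{m(a)} .
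\label{rep}
\end{equation}
Thus $W$ reproduces Gaussian averages exactly. It absorbs at rate $\theta$
in states orthogonal to $|1\rangle$, and amplifies at the much smaller
rate $\epsilon\theta$ in $|1\rangle$.

The second step is to attach such a space to each $r\in B_{2k}$, with
parameter $\theta_r=\theta\min(1,2^{k-|r|})$, and to replace $g_r$ by
$W_r$. On the shell $|r|=2k+1$ we fix potentials with imaginary part
$-\kappa$, where $\kappa=k^{-d}$. Outside the shell we fix real
potentials. The resulting operator $\mathcal H$ acts on wavefunctions
$\Psi_r$ with values in the tensor product of the attached spaces. With
$\Omega=\bigotimes_r|1\rangle$,
\begin{equation}
\av{G_{00}(z)}_{g\ \mathrm{in}\ B_{2k}}
=\langle\Omega|(\mathcal H-z)^{-1}_{00}|\Omega\rangle
\label{aug}
\end{equation}
for large $\im z$. To see this, expand both sides in $T$. The weight of
each path factorizes over sites, and the factors agree by Eq.~(\ref{rep})
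and its derivatives.

A wave that is always in the state $|1\rangle$ at the site it occupies
escapes the absorption in Eq.~(\ref{W}). The third step removes this
possibility by a similarity transformation, in the spirit of positive
commutator methods \cite{Mou}. Let $q(v)=12(v-\frac12)$ on $[0,1]$, and
zero elsewhere, so that $\int q=0$ and $\int vq=1$. At each site define
the vectors $\xi=q(v)/\varphi_{\theta_r}$,
$\zeta_1=q(v+1)/\varphi_{\theta_r}$ and
$\zeta_0=1_{[-1,0]}(v)/\varphi_{\theta_r}$, and the Hermitian operators
\begin{equation}
X=|\xi\rangle\langle\xi|,\qquad
Y=\tfrac i2\bigl(|\zeta_0\rangle\langle\zeta_1|
-|\zeta_1\rangle\langle\zeta_0|\bigr).
\end{equation}
These operators and their commutators with $v$ are bounded, uniformly for
small $\theta$. Direct calculation gives $XY=YX=0$ and
\begin{equation}
\av{\xi|1}=0,\quad\av{\xi|v|1}=1,\quad\av{1|i[v,Y]|1}=1 .
\label{XY}
\end{equation}
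For $0<\lambda\le\frac12$, put $A=\lambda\sum\theta_xX_xY_r$, summed over
ordered pairs of neighbours in $B_{2k}$. Since $A$ is Hermitian and
$A\Omega=0$, we may replace $\mathcal H$ by
$\mathcal H'=e^{-A}\mathcal He^{A}$ in Eq.~(\ref{aug}).

This transformation leaves $T$ unchanged. The terms of $A$ commute with
each other, so only those containing $r$ affect $W_r$. As neighbouring
values of $\theta_r$ differ by at most a factor of two, $W_r$ becomes
$W_r'=W_r+[v_r,A]+O(\theta_r^2)$, where
\begin{equation}
i[v_r,A]=\lambda\sum_{x\sim r}
\bigl(\theta_xX_x\,i[v_r,Y_r]+\theta_rY_x\,i[v_r,X_r]\bigr).
\label{comm}
\end{equation}
For any bounded Hermitian $O$ and $0<\delta\le1$, the Schwarz inequality
gives
\[
O\ge\Pi_rO\Pi_r-\delta-(\|O\|+\|O\|^2/\delta)\,Q_r .
\]
By Eq.~(\ref{XY}), $\Pi_rO\Pi_r$ equals $X_x-X_xQ_r$ for
$O=X_x\,i[v_r,Y_r]$, and vanishes for $O=Y_x\,i[v_r,X_r]$. Writing
$\im W=(W-W^\dagger)/2i$, we obtain from Eqs.~(\ref{W}) and (\ref{comm})
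\begin{align}
-\im W_r'\ge{}&\theta_r(1-C\lambda/\delta)\,Q_r
+\lambda\sum_{x\sim r}\theta_xX_x\nonumber\\
&-\theta_r(\epsilon+C\lambda\delta+C\theta),
\label{absorb}
\end{align}
where $x\in B_{2k}$. A wave is now absorbed also when a neighbouring site
has a component along $\xi$.

The fourth step shows that the Schr\"odinger equation forces one of these
two kinds of absorption. Following Ref.~\cite{CT}, let $\mathcal H'_\mu$
be $\mathcal H'$ conjugated by $e^{\mu\min(|r|,k)}$, with $\mu$ real and
small. This changes $T$ by $O(|\mu|)$, and only within $B_k$. Suppose that
$(\mathcal H'_\mu-z)\Psi=f$, with $z=E+i\gamma$. At $x\in B_{2k}$,
\begin{equation}
(W_x'+U_x-z)\Psi_x+\sum_{r\sim x}T^{\mu}_{xr}\Psi_r=f_x .
\end{equation}
Contract this with $\langle\xi|$ in the space attached to $x$. By
Eq.~(\ref{XY}), the first term gives $\langle1|\Psi_x\rangle$, up to an
error of norm at most $C\|Q_x\Psi_x\|+C\theta\|\Psi_x\|$. The contraction
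of $\Psi_r$ has squared norm $\av{\Psi_r|X_x|\Psi_r}$. For small $\theta$
we conclude that
\begin{equation}
\frac{\|\Psi_x\|^2}{C_1}\le\|Q_x\Psi_x\|^2
+\sum_{r\sim x}\av{\Psi_r|X_x|\Psi_r}+\|f_x\|^2 .
\label{shell}
\end{equation}
Neither $C_1$ nor the constant $C$ in Eq.~(\ref{absorb}) depends on
$\delta$, $\lambda$, $\epsilon$ or $\theta$.

We now choose $\delta$ so that $C\delta\le1/(4C_1)$, and then $\lambda$ so
that $C\lambda/\delta\le\frac12$. Next we choose $\epsilon$, and then
$\theta$, so that $\epsilon+C\theta\le\lambda/(4C_1)$ and Eq.~(\ref{u})
holds for all parameters up to $\theta$. Summing Eq.~(\ref{absorb}) over
$B_{2k}$ and using Eq.~(\ref{shell}) gives
\begin{align}
-\sum_r\av{\Psi_r|\im W_r'|\Psi_r}\ge{}&
\frac{\lambda}{2C_1}\sum_r\theta_r\|\Psi_r\|^2-\|f\|^2\nonumber\\
&-C2^{-k}\|\Psi\|^2_{\rm shell}.
\end{align}
The last term accounts for neighbours in Eq.~(\ref{shell}) that lie on the
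shell. For large $k$ it is outweighed by the absorption
$\kappa\|\Psi\|^2_{\rm shell}$ there. For a sufficiently small fixed
$|\mu|$, the imaginary part of
$\av{\Psi|\mathcal H'_\mu-z|\Psi}=\av{\Psi|f}$ therefore yields
\begin{equation}
\gamma\|\Psi\|^2+c\|\Psi\|^2_{B_k}\le|\av{\Psi|f}|+\|f\|^2 .
\label{coercive}
\end{equation}

This inequality has two consequences. First,
$\|\Psi\|\le2\|f\|/\gamma$ for $0<\gamma\le1$. The resolvent
$\mathcal G=(\mathcal H'-z)^{-1}$ exists for $\im z\ge1$, because
$\mathcal H'$ is a small bounded perturbation of a self-adjoint operator,
and its norm cannot diverge at any positive $\gamma$. It therefore exists
for all $\gamma>0$, and Eq.~(\ref{aug}) extends there by analyticity.
Second, $\|\Psi\|_{B_k}\le C\|f\|$ if $f$ is supported in $B_k$. Using
both signs of $\mu$, we find
\begin{equation}
\|\mathcal G_{0r}\|,\ \|\mathcal G_{r0}\|\le Ce^{-|\mu||r|}
\quad\text{for }|r|\le k,
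\end{equation}
uniformly in $\gamma$ and in the fixed potentials.

To complete the proof, let $\mathcal G$ and $\tilde{\mathcal G}$ belong to
two exterior configurations, and let $J$ project on $B_{k-1}$. The $00$
element of the identity
$\tilde{\mathcal G}J-J\mathcal G=\tilde{\mathcal G}[J,T]\mathcal G$ shows
that the two values of Eq.~(\ref{aug}) differ by at most
$Ck^de^{-2|\mu|k}$. We still have to average over the shell. As $G_{00}$
is analytic and bounded for $\im g_r\le0$, each integration contour there
can be moved to $\im g_r=-\kappa$, which supplies the imaginary part
assumed above. The modulus of the shifted weight integrates to
$\exp(\kappa^2N_{\rm shell}/2\sigma^2)\le C$. A final average over the
$U_r$ proves Eq.~(\ref{mix}).

We return now to parametric correlations. Define the time-averaged form
factor
\begin{equation}
\bar K(y,\tau)=y\int_0^\infty K(t,\tau)e^{-yt}dt=-y\,\partial_y\Lambda ,
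\end{equation}
and the return amplitude of a single sample,
$P_x(t)=\av{x|e^{-i[H(\tau)-E]t}|x}$. Then
$G_{xx}(E+iy,\tau)=i\int_0^\infty P_xe^{-yt}dt$. The spectral
representation gives $y|\partial_yG_{xx}|\le\im G_{xx}\le|G_{xx}|$. We may
therefore differentiate Eq.~(\ref{main}) at fixed $\gamma$, to obtain
\begin{subequations}
\label{ratio}
\begin{align}
\bar K(y,\tau)&=\re\Bigl\langle\!\!\Bigl\langle
\frac{y\int_0^\infty tP_x(t)e^{-yt}dt}{\int_0^\infty P_x(t)e^{-yt}dt}
\Bigr\rangle\!\!\Bigr\rangle+\mathcal R ,\\
|\mathcal R|&\le C\;\overline{\im G_{xx}(E+iy)/|G_{xx}(E+iy)|}\,.
\end{align}
\end{subequations}
In particular $|\bar K|\le C$. The ratio in the second line is at most
one. By Eq.~(\ref{apriori}), its mean vanishes whenever
$\im G_{xx}(E+iy)$ tends to zero in probability, that is, whenever the
typical local density of states vanishes. This is the behaviour of an
insulator, and the behaviour expected at a mobility edge \cite{EM}. In
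both cases Eqs.~(\ref{ratio}) give the parametric form factor with a
vanishing error, uniformly in $\tau$. For $\gamma=\tau=0$, the return
probability $p(t)$ is $\re\wav{P_x(t)}$, apart from a short-time
transient. Thus Eq.~(\ref{CLS}) is a ratio of averages, whereas the exact
expression contains the average of a ratio.

Finally, we consider the critical exponents. For $\gamma=\tau=0$,
Eq.~(\ref{quenched}) gives $\Lambda(1)=O(1)$, since
$1\le|G_{xx}(E+i)|^{-1}\le C+|V_x|$ and $w$ has Gaussian tails. The sum
rule (\ref{sum}) can then be written as
\begin{equation}
S=\int_{1/N}^1\bigl[1-\bar K(y)\bigr]\frac{dy}y+O(1).
\label{flow}
\end{equation}
Hence the information dimension $D_1=\lim S/\ln L$ exists if and only if
the logarithmic mean of $\bar K$ over $1/N<y<1$ has a limit $\chi$, and in
that case $\chi+D_1/d=1$. If the form factor has a plateau, in the sense
that $\bar K(y)$ converges as $y\to0$ with $yN\to\infty$, then $\chi$
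exists and equals the plateau value, because $\bar K$ is bounded. This
establishes Eq.~(\ref{BG}). We have not proved that a mobility edge
exists, or that the plateau exists there.

The compressibility also fixes the exponent $\alpha_0$ of typical
wavefunction intensities. Take $\gamma=y\to0$ with $yN\to\infty$, and
suppose that $\ln\rho_x/\ln y$ converges in probability, for a randomly
chosen site. The limit defines $\alpha_0/d-1$ \cite{EM}. Since
$\pi\rho_x=|G_{xx}|^2\im a_x$, Eq.~(\ref{apriori}) shows that
$\ln\im a_x/\ln y$ has the same limit. This ratio is at most one, and the
mean of its negative part is $O(1/|\ln y|)$, so it converges in mean. It
does not depend on $V_x$, so by Eq.~(\ref{weg}) its weighted average
converges too. Equations (\ref{quenched}) and (\ref{l}) now give
\begin{equation}
\lim\frac{\Lambda(y)}{\ln(1/y)}=\frac{\alpha_0}d-1 .
\end{equation}
The left-hand side is the compressibility measured with a Lorentzian
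energy filter. Identifying it with $\chi$ gives $\alpha_0+D_1=2d$, in
agreement with the symmetry of multifractal spectra found in
Ref.~\cite{MFME}.

In summary, we have obtained an exact relation between level correlations
and the local Green function, for the Anderson model with Gaussian
disorder of any strength. The logarithmic integral of the form factor
equals, up to a bounded term, the entropy of the local density of states.
The formula of Chalker, Lerner and Smith is the log-normal approximation
to this result, and the Bogomolny--Giraud relation is its consequence at a
critical point.

\end{document}
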